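\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\var}{\mathrm{var}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Posterior convergence without domination]{Posterior convergence for approximated unknowns in undominated statistical inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lasanen proved that weak convergence of approximated priors passes to the posteriors when the inverse problem is dominated and the likelihood is continuous and uniformly integrable. We prove posterior convergence without domination, for non-Gaussian noise with independent coordinates. A general theorem replaces the three hypotheses by a tightness condition of second order. For a random series prior and a linear direct theory with matrix $A$, domination means that $A$ lies in the Schatten class $S_2$. We show that $S_4$ suffices when the coefficients have bounded fourth moments. For smooth log-concave noise and smooth strongly log-concave coefficients we determine the exact exponent. It is $4$, $6$ or $8$, depending on two moments of the noise, and it is $8$ for Gaussian noise. Beyond this exponent the posteriors of the truncated series can diverge almost surely. If both laws are also symmetric, the posteriors converge almost surely in every Schatten class.
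\end{abstract}

\keywords{Statistical inverse problems, posterior distributions, undominated models, Schatten classes, non-Gaussian distributions}
\subjclass[2020]{Primary: 60B10, 65J22; Secondary: 60G30, 62C10}

\maketitle

\section{Introduction}

Let an unknown $X$ with values in a locally convex Souslin space $F$ be observed through $Y=L(X)+\e$, where $L$ is continuous and the noise $\e$ is independent of $X$. Denote the posterior distribution by $\mu(\cdot,y)$. A computation replaces $X$ by an approximation $X_n$ and produces the posterior distribution $\mu_n(\cdot,y)$ of $X_n$ given that $Y_n=L(X_n)+\e$ equals $y$. The available sample still comes from $Y$. This raises the following question.

\smallskip
{\it Does $\mu_n(\cdot,Y)$ approach $\mu(\cdot,Y)$ when the approximation is refined?}
\smallskip

The main theorem of Lasanen \cite[Theorem 4.4]{las} gives an answer for \emph{dominated} problems, in which the measures $\mu_{\e+L(x)}$ have densities $\rho(x,\cdot)$ with respect to one $\sigma$-finite measure. Suppose that $\rho(\cdot,y)$ is $\mu_X$-almost everywhere continuous and uniformly integrable with respect to the priors $\mu_{X_n}$, and that the normalizing constants are positive and finite. Then weak convergence of $\mu_{X_n}$ to $\mu_X$ implies weak convergence of $\mu_n(\cdot,y)$ to $\mu(\cdot,y)$. That paper closes by noting that the question remains open for many problems outside its framework.

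Domination is a strong restriction. If the noise has i.i.d.\ coordinates, it requires the signals to be square summable, up to countably many shifts. Otherwise there is no likelihood function to which the theorem could be applied. We treat three topics in this undominated situation.
\begin{enumerate}
\item[(i)] A convergence theorem that makes no use of a likelihood function.
\item[(ii)] The exact range of direct theories for which a series prior may be truncated.
\item[(iii)] The effect of symmetry on that range.
\end{enumerate}
In an undominated problem there is in general no distinguished version of the posterior at a prescribed $y$ (see \cite[Section 2.2]{las}). Our conclusions therefore hold in probability or almost surely, always at the actual observation $Y$. They also allow the observation to be truncated, with no relation imposed between the two truncation levels.

\subsection{Case (i): Convergence without a likelihood}
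Theorem \ref{general} applies to continuous, possibly nonlinear $L$ and to weakly convergent priors. Domination, continuity of $\rho$ and uniform integrability are replaced by one condition on the signals $L(X_n)$, which we call second-order tightness. The noise may be Gaussian, logistic or Cauchy, for instance.

The basic example is a series $X=\sum_k\xi_k\varphi_k$ with independent centered coefficients and a linear $L$. Let $A$ be the matrix with columns $L\varphi_k$. The problem is dominated exactly when $A$ is Hilbert--Schmidt, that is, $A\in S_2$. Theorem \ref{four} gives convergence for $A\in S_4$ when the coefficients have bounded fourth moments. This includes Besov, uniform and discrete priors.

\subsection{Case (ii): The critical exponent}
Let the noise coordinates have a smooth log-concave density $q=e^{-\psi}$, and define
\begin{equation}\label{crit}
p(q)=\begin{cases}
4&\text{if }\E\psi'''(\e_1)\neq0,\\
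6&\text{if }\E\psi'''(\e_1)=0\text{ and }\E\psi^{(4)}(\e_1)\neq0,\\
8&\text{if }\E\psi'''(\e_1)=\E\psi^{(4)}(\e_1)=0.
\end{cases}
\end{equation}
For example, $p(q)=4$ if $\psi''=2+\tanh$, $p(q)=6$ for logistic noise, and $p(q)=8$ for Gaussian noise. For smooth strongly log-concave coefficients, the posteriors of the truncated series converge whenever $A\in S_{p(q)}$ (Theorem \ref{critical}).

The exponent is exact for every such noise. For each admissible coefficient law with nonzero third moment there is a matrix that lies in all $S_p$ with $p>p(q)$ and for which the posteriors diverge almost surely (Theorem \ref{diverge}). In particular, domination cannot simply be deleted from Lasanen's theorem.

\subsection{Case (iii): Symmetric distributions}
The divergence is caused by small biases that add up over many coordinates. If the coefficients and the noise are symmetric, these biases vanish, and Theorem \ref{symmetric} gives almost sure convergence for $A\in S_p$ with any $p<\infty$.

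To compare the results, let the singular values of $A$ be of order $k^{-\alpha}$. The theorem of \cite{las} requires $\alpha>1/2$. In Case (i) we need $\alpha>1/4$, in Case (ii) with Gaussian noise $\alpha>1/8$, and in Case (iii) only $\alpha>0$.

\subsection{A literature review}
Lasanen's theorem extended results of Lassas, Saksman and Siltanen \cite{lss} and Helin \cite{helin} on Gaussian noise. Quantitative stability with respect to the prior was later studied by Sprungk \cite{sprungk}, Garbuno-Inigo et al.\ \cite{ghhh}, and Cvetkovi\'c and Lie \cite{cl}. Further discretizations are treated in \cite{clr,kat}. All these works start from a likelihood function.

Feinberg, Kasyanov and Zgurovsky \cite{fkz} studied joint distributions that converge weakly in the unknown and in variation in the observation. This is the mode of convergence verified in the proof of Theorem \ref{general}. When $L$ is continuous into $\ell^2$, that theorem is essentially contained in their work. For undominated problems, convergence was known in the linear Gaussian case \cite{thesis}, and for observations of the approximated unknowns that generate increasing $\sigma$-algebras \cite{pii}.

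The exponent $4$ has precedents in the theory of equivalent measures. It occurs in the Feldman--H\'ajek theorem and, for diagonal $A$, in the work of Kitada and Sato \cite{ks} and Sato and Watari \cite{sw} on random translations of product measures. Our assumption on the noise is of the type used there. For Gaussian noise and $\mu_Y\ll\mu_\e$, the posterior is a normalized Gaussian multiplicative chaos by Shamov's theory of randomized shifts \cite{shamov}. His approximation theorem, which assumes uniform integrability of the total masses, is the closest relative of Theorem \ref{general}. In Cases (ii) and (iii), $\mu_Y$ may be singular to $\mu_\e$, and we know of no earlier appearance of the exponents $6$ and $8$ in this problem. Posterior marginals in high-dimensional regression are studied in other asymptotic regimes in \cite{ldm,ss}.

Several of our tools are borrowed. Interpolation with Stein kernels is used as in \cite{lnp}, and repeated Poincar\'e inequalities are in the spirit of \cite{chat}. Martingale embeddings with moment bounds on the volatility are studied in \cite{ht}. Synchronous coupling of Langevin chains is standard in sampling theory \cite{dk}.

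\smallskip
{\it Notations:} The law of $Z$ is $\mu_Z$, and $\|\cdot\|_\var$ is the total variation norm. The $\ell^p$ norm is $|\cdot|_p$, with $|\cdot|=|\cdot|_2$. The operator norm is $\|\cdot\|$. The norm $\|\cdot\|_p$ of the Schatten class $S_p$ is the $\ell^p$ norm of the singular values. The projection onto the first $n$ coordinates is $P_n$, with $P_\infty=I$ and $Q_n=I-P_n$. Scalar functions act on vectors coordinatewise, and $D$ denotes the Jacobian. Constants $C$ never depend on truncation levels or on the observation.

\section{Converging approximations without domination}

\begin{definition}
We say that Assumption N holds if the following conditions are satisfied.
\begin{enumerate}
\item The space $F$ is a locally convex Souslin space, $G=\R^\N$, and $L:F\to G$ is continuous.
\item The coordinates $\e_i$ of the noise are i.i.d.\ with a positive density $q\in C^2$. The function $q''$ is bounded, and $I_1=\int q'^2/q$ and $I_2=\int q''^2/q$ are finite.
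\item Each of the $F$-valued random variables $X$ and $X_n$ is independent of $\e$.
\end{enumerate}
\end{definition}

Assumption N is in force throughout the paper. It implies that $q'$ and $q''$ are integrable with integral zero, and that $q$ and $q'$ are bounded. The posterior of $X_n$ given the first $m$ observations is
\begin{equation}\label{bayes}
\mu_n^m(f,y)=\frac{\E\big[f(X_n)\prod_{i\le m}q(y_i-L(X_n)_i)\big]}{\E\big[\prod_{i\le m}q(y_i-L(X_n)_i)\big]},\qquad y\in G.
\end{equation}
We define $\mu^m$ in the same way from $X$. For $m=\infty$ we let $\mu_n^\infty=\mu_n$ and $\mu^\infty=\mu$ be arbitrary Borel versions of the posteriors. If $f(X)\in L^s$ with $1\le s<\infty$, martingale convergence gives
\begin{equation}\label{mart}
\mu^m(f,Y)\to\mu(f,Y)\quad\text{almost surely and in }L^s.
\end{equation}

\begin{definition}
Let $\mathcal T$ be the set of $C^2$ functions $h$ on $G$ that depend on finitely many coordinates and satisfy $|h|\le1$, $|\nabla h|\le1$ and $\|\nabla^2h\|_2\le1$. A sequence of $G$-valued random variables $U_n$ is \emph{second-order tight} if
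\[
\lim_{l\to\infty}\ \sup_n\ \sup_{h\in\mathcal T}\ \E|h(U_n)-h(P_lU_n)|=0 .
\]
\end{definition}

The class $\mathcal T$ appears because the noise smooths bounded functions in a dimension-free way.

\begin{lemma}\label{smooth}
Let $g$ be a Borel function of finitely many coordinates with $|g|\le1$. Then $h_g(u)=\E g(u+\e)$ belongs to $C\mathcal T$, where $C$ depends only on $I_1$ and $I_2$.
\end{lemma}
\begin{proof}
The function $h_g$ is $C^2$ because $q,q',q''\in L^1$. Put $\zeta_i=(q'/q)(\e_i)$ and $\chi_i=(q''/q)(\e_i)$. With $g=g(u+\e)$ we have
\[
\partial_ih_g=-\E[g\zeta_i],\qquad \partial_i^2h_g=\E[g\chi_i],\qquad \partial_i\partial_jh_g=\E[g\zeta_i\zeta_j]\quad(i\ne j).
\]
Each of the families $\{\zeta_i\}$, $\{\chi_i\}$ and $\{\zeta_i\zeta_j\}_{i<j}$ is orthogonal in $L^2$. Bessel's inequality gives $|\nabla h_g|^2\le I_1$ and $\|\nabla^2h_g\|_2^2\le 2I_1^2+I_2$.
\end{proof}

\begin{theorem}\label{general}
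Let $\mu_{X_n}$ converge weakly to $\mu_X$, and let the signals $L(X_n)$ be second-order tight. Then, for every bounded continuous $f$ on $F$,
\[
\lim_{n\to\infty}\ \sup_{m\le\infty}\ \E|\mu_n^m(f,Y)-\mu^m(f,Y)|=0 .
\]
In particular, $\mu_n(f,Y)\to\mu(f,Y)$ in probability.
\end{theorem}
\begin{proof}
Assume that $|f|\le1$. Define measures on $G$ by $\lambda_n^f(g)=\E[f(X_n)g(Y_n)]$ and $\lambda^f(g)=\E[f(X)g(Y)]$. Let $\eta_l$ be the double supremum in the definition of second-order tightness. For $h\in\mathcal T$ the function $x\mapsto|h(L(x))-h(P_lL(x))|$ is bounded and continuous, so $\E|h(L(X))-h(P_lL(X))|\le\eta_l$ as well.

Functions of finitely many coordinates determine the variation norm. Lemma \ref{smooth} therefore gives
\[
\|\lambda_n^f-\lambda^f\|_\var\le C\eta_l+C\sup_{h\in\mathcal T}\big|\E f(X_n)h(P_lL(X_n))-\E f(X)h(P_lL(X))\big| .
\]
The vectors $(f(X_n),P_lL(X_n))$ converge in law in $[-1,1]\times\R^l$. On this set the functions $(s,u)\mapsto sh(u)$ are uniformly bounded and uniformly Lipschitz. Hence the supremum tends to zero for fixed $l$, and so $\lambda_n^f\to\lambda^f$ in variation. The same holds for $f=1$. Finally,
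\begin{equation}\label{ident}
\big(\mu_n(f,\cdot)-\mu(f,\cdot)\big)\lambda^1=\mu_n(f,\cdot)(\lambda^1-\lambda_n^1)+\lambda_n^f-\lambda^f ,
\end{equation}
which shows that
\[
\E|\mu_n(f,Y)-\mu(f,Y)|\le\|\lambda_n^1-\lambda^1\|_\var+\|\lambda_n^f-\lambda^f\|_\var .
\]
For finite $m$, apply the same identity to the images of the measures under $P_m$.
\end{proof}

The next lemma gives two sufficient conditions. The first belongs to the dominated theory. The second covers nonlinear mappings of Gaussian variables whose values need not lie in $\ell^2$.

\begin{lemma}\label{suff}
The sequence $U_n$ is second-order tight in each of the following cases.
\begin{enumerate}
\item The laws of the $U_n$ are uniformly tight in $\ell^2$.
\item We have $U_n=\Phi_n(\gamma)$, where $\gamma$ is a standard Gaussian sequence and the coordinates of $\Phi_n$ lie in the Gaussian Sobolev space $W^{1,2}$. Moreover, $\sup_n\E\|D\Phi_n\|_4^4<\infty$ and
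\[
\lim_{l\to\infty}\sup_n\big(|Q_l\E U_n|+\E\|Q_lD\Phi_n\|_4^4\big)=0 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from $|h(u)-h(P_lu)|\le\min(2,|Q_lu|)$. For the second, drop the index $n$ and write $u_s=P_lu+sQ_lu$ for $0\le s\le1$. Then
\[
\frac d{ds}\E\big(h(U_s)-h(U_0)\big)^2=\E[Q_lU\cdot g(U)],\qquad g(u)=2\big(h(u_s)-h(u_0)\big)\nabla h(u_s).
\]
Here $|g|\le4$ and $\|Dg\|_2\le8$. We use the Gaussian covariance identity
\[
\Cov(v(\gamma),w(\gamma))=\int_0^1\E[\nabla v(\gamma_t)\cdot\nabla w(\gamma)]\,dt,
\]
where $\gamma_t=t\gamma+\sqrt{1-t^2}\gamma'$ and $\gamma'$ is an independent copy of $\gamma$. It bounds the derivative by
\[
4|Q_l\E U|+8\int_0^1\E\big[\|Q_lD\Phi(\gamma_t)\|_4\|D\Phi(\gamma)\|_4\big]dt .
\]
Integration in $s$ and H\"older's inequality complete the proof.
\end{proof}

\section{Random series}

\begin{definition}
We say that Assumption S holds if the following conditions are satisfied.
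\begin{enumerate}
\item The space $F$ is a separable Hilbert space, and $L$ is linear.
\item We have $X=\sum_k\xi_k\varphi_k$ and $X_n=\sum_{k\le n}\xi_k\varphi_k$, where $\sum_k\|\varphi_k\|_F^2<\infty$.
\item The $\xi_k$ are independent, centered and independent of $\e$, and $\sup_k\E\xi_k^4<\infty$.
\item The matrix $A_{ik}=(L\varphi_k)_i$ is bounded on $\ell^2$.
\end{enumerate}
\end{definition}

Under Assumption S we have $Y=A\xi+\e$ and $Y_n=AP_n\xi+\e$. We write $Jx=\sum_kx_k\varphi_k$, so that $J:\ell^2\to F$ is Hilbert--Schmidt. Every bounded matrix $A$ occurs in this way. Indeed, let $F$ consist of the pairs $(x,u)$ with $\sum_k2^{-k}(x_k^2+u_k^2)<\infty$, and take $\varphi_k=(e_k,Ae_k)$ and $L(x,u)=u$.

\begin{remark}\label{dom}
If $\inf_k\E\xi_k^2>0$, the problem is $\mu_X$-almost surely dominated if and only if $A\in S_2$. By Shepp's theorem \cite{shepp}, $\mu_{\e+u}$ and $\mu_{\e+u'}$ are equivalent when $u-u'\in\ell^2$ and singular otherwise. If $A\in S_2$, then $A\xi\in\ell^2$ almost surely, so $\mu_\e$ dominates.

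Conversely, a $\sigma$-finite measure dominates at most countably many mutually singular probability measures. Domination thus forces $A(\xi-\xi')\in\ell^2$ with positive probability, where $\xi'$ is an independent copy of $\xi$. By the zero-one law this probability is one. The second moment of $|P_mA(\xi-\xi')|^2$ is at most a constant times its squared mean. The Paley--Zygmund inequality then shows that the means are bounded in $m$, that is, $A\in S_2$.
\end{remark}

\begin{lemma}\label{embed}
Let $\xi$ be a centered square integrable real random variable. There is a continuous martingale $M$ with $M_0=0$, with $M_\infty$ distributed as $\xi$, and with quadratic variation $\int_0^tv_u\,du$, where
\[
\E v_t^s\le e^{-t}\,\E|\xi|^{2s}\qquad\text{for all }t\ge0,\ s\ge1 .
\]
\end{lemma}
\begin{proof}
As in Skorokhod's embedding, write the law of $\xi$ as a mixture of $\delta_0$ and centered two-point laws, and choose the component at time zero. It suffices to treat the centered law on $\{-a,b\}$ with $a,b>0$.

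Let $M$ be the Wright--Fisher diffusion on $[-a,b]$ started at $0$. Thus $dM=\sqrt v\,dW$, where $W$ is a Brownian motion and $v=(M+a)(b-M)$. It\^o's formula gives $\E v_t=abe^{-t}$. Hence $M_\infty\in\{-a,b\}$, and $M_\infty$ has the required law. Since $v\le(a+b)^2/4$, convexity gives
\[
e^t\,\E v_t^s\le ab\Big(\frac{a+b}2\Big)^{2s-2}\le ab\,\frac{a^{2s-1}+b^{2s-1}}{a+b}=\E|\xi|^{2s}.\qedhere
\]
\end{proof}

For almost sure convergence we use M\'oricz's inequality \cite[Theorem 1]{mor}. Let $\omega\ge0$ be superadditive, meaning that $\omega(n,n')+\omega(n',n'')\le\omega(n,n'')$ for $n<n'<n''$. If
\begin{equation}\label{moricz}
\E|Z_{n'}-Z_n|^s\le C\omega(n,n')^\alpha\quad\text{for all }n<n',\text{ with some }s>0,\ \alpha>1,
\end{equation}
then $\E\max_{n\le j\le n'}|Z_j-Z_n|^s\le C'\omega(n,n')^\alpha$. If $\omega$ is also bounded, then $\sup_{n'}\omega(n,n')\to0$, and so $Z_n$ converges almost surely.

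\begin{theorem}\label{four}
Let Assumption S hold and let $A\in S_4$.
\begin{enumerate}
\item For all $n\in\N$ and $m\le\infty$,
\[
\E\big\|\mu_n^m(\cdot,Y)-P(X_n\in\cdot\,|P_mY)\big\|_\var\le C\|AQ_n\|_4^2 .
\]
\item Let $X_n'=\sum_k\xi_{n,k}\varphi_k$ be any series with independent centered coefficients, independent of $\e$, such that $\sup_{n,k}\E\xi_{n,k}^4<\infty$. Then the signals $L(X'_n)$ are second-order tight. Hence Theorem \ref{general} applies whenever these priors converge weakly.
\item Suppose that $q'/q,\,q''/q\in L^s(q)$ and $\sup_k\E|\xi_k|^{2s}<\infty$ for some $s>2$. Let $f$ be a bounded Borel function of finitely many coefficients. Then $\E[f(\xi)|Y_n=y]\to\E[f(\xi)|Y=y]$ for $\mu_Y$-almost every $y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $B=A(P_{n'}-P_n)$. Embed the coefficients $\xi_k$ with $n<k\le n'$ independently by Lemma \ref{embed}. The martingale $BM_t$ has quadratic variation density $a_t=B\diag(v_t)B^*$, and
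\[
\|a_t\|_2^2=\sum_{j,k}v_{t,j}v_{t,k}(B^*B)_{jk}^2 .
\]
The inequalities of Minkowski and Cauchy--Schwarz give, for $s\ge2$,
\begin{equation}\label{vol}
(\E\|a_t\|_2^s)^{1/s}\le e^{-t/s}\|B\|_4^2\,\sup_k(\E|\xi_k|^{2s})^{1/s}.
\end{equation}
It\^o's formula and the case $s=2$ yield $|\E h(u+B\xi)-h(u)|\le C\|B\|_4^2$ for $h\in\mathcal T$ and $u\in G$. Letting $n'\to\infty$, we obtain
\begin{equation}\label{tail}
|\E h(u+AQ_n\xi)-h(u)|\le C\|AQ_n\|_4^2 .
\end{equation}

(1) By Lemma \ref{smooth} and \eqref{tail}, the laws of $AQ_n\xi+\e$ and $\e$ differ by at most $C\|AQ_n\|_4^2$ in variation. Both vectors are independent of $P_n\xi$, so
\begin{equation}\label{joint}
\|\mu_{(P_n\xi,Y)}-\mu_{(P_n\xi,Y_n)}\|_\var\le C\|AQ_n\|_4^2 .
\end{equation}
We now use the decomposition \eqref{ident} for measures on $F\times G$. It bounds the expectation in the claim by twice the left-hand side of \eqref{joint}.

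(2) If $h\in\mathcal T$, then $(h-h(u))^2\in6\mathcal T$ and $h\circ P_l\in\mathcal T$. Apply \eqref{tail} conditionally on $u=AP_k\xi$. This gives $\E|h(A\xi)-h(AP_k\xi)|\le C\|AQ_k\|_4$, and the same bound for $h\circ P_l$. Therefore
\[
\E|h(A\xi)-h(P_lA\xi)|\le C\|AQ_k\|_4+C\|Q_lAP_k\|_2 .
\]
The constant depends only on the bound for the fourth moments, so the estimate holds for every $X_n'$. Let first $l\to\infty$ and then $k\to\infty$.

(3) We may assume that $1\le f\le2$ and that $f$ depends only on $P_n\xi$. By Shepp's theorem $\mu_{Y_n}$ is equivalent to $\mu_\e$. Let $z_n^f$ be the $\mu_\e$-density of the measure $g\mapsto\E[f(\xi)g(Y_n)]$. Fix $m$, put $\mathbf q(y)=\prod_{i\le m}q(y_i)$ and $U_t=AP_n\xi+BM_t$, and define
\[
Z_t(y)=\E[f(\xi)\,\mathbf q(y-U_t)],\qquad y\in\R^m.
\]
It\^o's formula gives $\partial_tZ_t=\frac12\E[f(\xi)\tr(a_t\nabla^2\mathbf q(y-U_t))]$. We apply H\"older's inequality with the weight $f(\xi)\mathbf q(y-U_t)$. In the notation of Lemma \ref{smooth}, the result is
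\[
\int|\partial_tZ_t^{1/s}|^s\,dy\le C\,\E\Big|\sum_{i\ne j}(a_t)_{ij}\zeta_i\zeta_j+\sum_i(a_t)_{ii}\chi_i\Big|^s\le C\,\E\|a_t\|_2^s ,
\]
where the indices are at most $m$. The last step applies, conditionally on $a_t$, the inequality $\|\sum d_i\|_{L^s}^2\le C\sum\|d_i\|_{L^s}^2$ for martingale differences. It is used twice for the double sum.

Integrate in $t$ by Minkowski's inequality and \eqref{vol}. The functions $Z_0/\mathbf q$ and $Z_\infty/\mathbf q$ are the $\mu_\e$-conditional expectations of $z_n^f$ and $z_{n'}^f$ given the first $m$ coordinates. Letting $m\to\infty$, we get from Fatou's lemma that
\[
\int\big|(z_{n'}^f)^{1/s}-(z_n^f)^{1/s}\big|^s\,d\mu_\e\le C\omega(n,n')^{s/2},\qquad\omega(n,n')=\sum_{n<j,k\le n'}(A^*A)_{jk}^2 .
\]
The function $\omega$ is superadditive and bounded by $\|A\|_4^4$. By \eqref{moricz}, $z_n^f$ converges $\mu_\e$-almost everywhere. By \eqref{joint}, $\mu_Y\ll\mu_\e$ and the limit is the density $z^f$ of $g\mapsto\E[f(\xi)g(Y)]$. Since $z^1>0$ holds $\mu_Y$-almost everywhere, so does $z_n^f/z_n^1\to z^f/z^1$.
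\end{proof}

\section{The critical exponent of the noise}\label{seccrit}

The preceding arguments show that $\mu_{Y_n}\to\mu_Y$ in variation. This fails outside $S_4$. For standard Gaussian coefficients and noise, the two measures are then mutually singular by the Feldman--H\'ajek theorem. We must therefore follow the approximated posterior to observations that its own model regards as impossible.

\begin{definition}
We say that Assumption R holds if Assumption S and the following conditions are satisfied.
\begin{enumerate}
\item The $\xi_k$ have a common density $e^{-V}$, where $V\in C^3$, $V''\ge c>0$, and $V''$ and $V'''$ are bounded.
\item We have $q=e^{-\psi}$, where $\psi\in C^5$ is convex and $\psi'',\dots,\psi^{(5)}$ are bounded.
\end{enumerate}
\end{definition}

Assumption R is in force from now on. Both densities have exponential tails. This justifies the finite-dimensional differentiations and integrations by parts below, where all integrands have polynomial growth.

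For an $m\times n$ matrix $K$ and $y\in\R^m$, let $\la\cdot\ra$ denote expectation with respect to the probability density proportional to
\begin{equation}\label{gibbs}
\exp\Big(-\sum_kV(x_k)-\sum_i\psi(r_i)\Big),\qquad r=y-Kx,\quad x\in\R^n .
\end{equation}
The symbols $\Cov$ and $\Var$ refer to this measure, and $\overline g=g-\la g\ra$.

The measure \eqref{gibbs} satisfies the Poincar\'e inequality $\Var g\le c^{-1}\la|\nabla g|^2\ra$ \cite{bl}. Every log-concave law on $\R$ satisfies a Poincar\'e inequality \cite{bob}, and such inequalities pass to products with the same constant. A Poincar\'e inequality implies its $L^s$ version for every $s\ge2$, with a constant depending only on $s$ and the original constant \cite[Section 2]{mil}. Moreover, the rows $B_i$ of a matrix satisfy $\sum_i|B_i|^s\le\|B\|_s^s$. Summing over the coordinates of a vector-valued function $Z$, we obtain
\begin{equation}\label{poin}
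\nu\big(|Z-\nu(Z)|_s^s\big)\le C_s\,\nu\big(\|DZ\|_s^s\big),\qquad s\ge2 .
\end{equation}
Here $\nu$ is either \eqref{gibbs} or any finite product of copies of $\mu_{\xi_1}$, $\mu_{\e_1}$ and the standard normal law.

If $f$ is $1$-Lipschitz on $\R^n$, then $\partial_{y_i}\la f\ra=-\Cov(f,\psi'(r_i))$. The Poincar\'e inequality gives
\begin{equation}\label{lip}
|\nabla_y\la f\ra|\le C\|K\|,\qquad|\Cov(f,Kx)|\le C\|K\| .
\end{equation}
Taking $f$ linear, we see that $y\mapsto\la x\ra$ is $C\|K\|$-Lipschitz.

For the rest of this section let $p=p(q)$, $A\in S_p$ and $K=P_mAP_n$. Since $p\le8$, we have $\|K\|_8\le\|K\|_p\le\|A\|_p$.

\begin{lemma}\label{quad}
Let $\alpha_1,\alpha_2:\R\to\R$ have bounded first and second derivatives. Then, for every $m\times m$ matrix $B$ and every $y$,
\[
\Var\big(\overline{\alpha_1(r)}\cdot B\,\overline{\alpha_2(r)}\big)\le C\|B\|_4^2 .
\]
\end{lemma}
\begin{proof}
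Put $D_i=\diag\alpha_i'(r)$ and $Z=B\,\overline{\alpha_2(r)}$. The gradient in $x$ is the sum of $-K^*D_1Z$ and a term of the same form. It therefore suffices to show that $\la|K^*D_1Z|^2\ra\le C\|B\|_4^2$. Split $D_1=\la D_1\ra+\overline{D_1}$.

The vector $K^*\la D_1\ra Z$ is centered. Its Jacobian is $-K^*\la D_1\ra BD_2K$, whose $S_2$ norm is at most $C\|K\|_8^2\|B\|_4$. We apply \eqref{poin} with $s=2$.

For the other part, H\"older's inequality and \eqref{poin} with $s=8$ and $s=8/3$ give
\[
\la|K^*\overline{D_1}Z|^2\ra^{1/2}\le\|K\|\,\big\la|\overline{\alpha_1'(r)}|_8^8\big\ra^{1/8}\big\la|Z|_{8/3}^{8/3}\big\ra^{3/8}\le C\|K\|_8\cdot\|B\|_4\|K\|_8 .\qedhere
\]
\end{proof}

We next restore the omitted coefficients gradually. Fix $N>n$ and put
\[
S=P_mA(P_N-P_n),\qquad y_t=(K+tS)\xi+P_m\e,\qquad\kappa=\|AQ_n\|_p,
\]
where $0\le t\le1$. The Stein kernel $\tau(s)=e^{V(s)}\int_s^\infty ue^{-V(u)}du$ satisfies $\E[\xi_1g(\xi_1)]=\E[\tau(\xi_1)g'(\xi_1)]$. The functions $u$ and $V'(u)-cu$ are nondecreasing with mean zero, so their integrals against $e^{-V}$ over $[s,\infty)$ are nonnegative. This shows that $0\le\tau\le1/c$. Hence the matrix
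\[
a=S\diag(\tau(\xi_k))S^*
\]
is nonnegative definite and independent of $\e$, and $\|a\|_4\le\|a\|_{p/2}\le C\kappa^2$.

Let $f$ be $1$-Lipschitz on $\R^n$, and put $\Pi(y)=\la f\ra$. Define the \emph{bias} $\beta(t)=|\E\la x\ra|$, where the bracket is taken at $y=y_t$.

\begin{lemma}\label{drift}
Let $\Theta=1$ or $\Theta=\Pi(y_t)-\Pi(y_0)$. Then
\[
\big|\E\big[\Theta\tr(a\nabla^2\Pi(y_t))\big]\big|\le C\kappa^2(1+\beta(t))^2(1+\|\Theta\|_{L^2}) .
\]
\end{lemma}
\begin{proof}
All brackets are taken at $y_t$.

\emph{Reduction to one sum.} Differentiating twice, we find $\tr(a\nabla^2\Pi)=\Cov(f,\Gamma_1-\Gamma_2)$, where
\[
\Gamma_1=\overline{\psi'(r)}\cdot a\,\overline{\psi'(r)},\qquad\Gamma_2=\sum_ia_{ii}\psi''(r_i).
\]
Lemma \ref{quad} gives $\Var\Gamma_1\le C\kappa^4$. The Hessian of $\Gamma_2$ in $x$ is $K^*\diag(a_{ii}\psi^{(4)}(r_i))K$, whose $S_2$ norm is at most $C\|K\|_8^2\|a\|_4$. Two applications of the Poincar\'e inequality give $\Var(\Gamma_2-\la\nabla\Gamma_2\ra\cdot x)\le C\kappa^4$. Put $u=\Cov(f,Kx)$, so that $|u|\le C$ by \eqref{lip}. We have shown that
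\begin{equation}\label{red}
\Big|\tr(a\nabla^2\Pi)-\sum_ia_{ii}u_i\la\psi'''(r_i)\ra\Big|\le C\kappa^2 .
\end{equation}

\emph{Size of the residual.} Write $r_i=\e_i+w_i$, where $w=(K+tS)\xi-Kx$. We claim that
\begin{equation}\label{res}
\E\la|w|_p^p\ra\le C(1+\beta(t))^p .
\end{equation}
The fluctuation $w-\la w\ra$ is controlled by \eqref{poin} for the measure \eqref{gibbs}, since $D_xw=-K$. As a function of $(\xi,\e)$, the vector $\la w\ra$ has the Jacobian
\[
(K+tS,0)-K\,D_y\la x\ra\,(K+tS,I),
\]
which is bounded in $S_p$ by \eqref{lip}. So $\la w\ra-\E\la w\ra$ is controlled by \eqref{poin} for the product measure. Finally, $|\E\la w\ra|_p\le|K\E\la x\ra|\le C\beta(t)$. This proves \eqref{res}.

\emph{Expansion.} Let $d=p/2-2\in\{0,1,2\}$. Taylor's formula gives
\[
\la\psi'''(r_i)\ra=\sum_{0\le j<d}\psi^{(3+j)}(\e_i)\la w_i\ra^j+O(\la|w_i|^d\ra).
\]
Since $2/p+1/2+d/p=1$, the remainder contributes at most $C\|a\|_{p/2}|u|\la|w|_p^d\ra$ to the sum in \eqref{red}. After multiplication by $|\Theta|$, its expectation has the required bound by \eqref{res} and the Cauchy--Schwarz inequality.

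\emph{Cancellation.} Let $j<d$. By \eqref{crit}, the bounded function $\psi^{(3+j)}$ has mean zero under $q$. A log-concave density satisfies $\min(\int_{-\infty}^sq,\int_s^\infty q)\le Cq(s)$ \cite{bob}. Hence $|\int_s^\infty\psi^{(3+j)}q|\le Cq(s)$. Integration by parts in $\e_i$ now bounds the contribution of the $j$th term by
\[
C\,\E\sum_ia_{ii}\big|\partial_i\big(\Theta u_i\la w_i\ra^j\big)\big|,\qquad\partial_i=\partial/\partial\e_i .
\]
The derivative can fall on three factors.

For the first, \eqref{lip} gives $\sum_ia_{ii}|u_i||\partial_i\Theta|\le\|a\|\,|u|\,|\nabla_\e\Theta|\le C\kappa^2$.

For the second, $\partial_iu_i=\Cov(f,\overline{r_i}\;\overline{\psi'(r_i)})$. Lemma \ref{quad} with $B=\diag(\pm a_{ii})$ and suitable signs gives $\sum_ia_{ii}|\partial_iu_i|\le C\kappa^2$.

The third occurs only if $j=1$, and then $p=8$. We have
\[
|\partial_i\la w_i\ra|=|\Cov((Kx)_i,\psi'(r_i))|\le C(KK^*)_{ii},
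\]
so that $\sum_ia_{ii}|u_i||\partial_i\la w_i\ra|\le C\|a\|_4|u|\|K\|_8^2\le C\kappa^2$.

Since $|\la w_i\ra|\le\la|w|_p\ra$, the whole sum is at most $C\kappa^2(1+|\Theta|)(1+\la|w|_p\ra)$. The claim follows from \eqref{res}.
\end{proof}

\begin{theorem}\label{critical}
Let Assumption R hold and let $A\in S_{p(q)}$. There are $n_0$ and $C$ such that
\begin{equation}\label{rate}
\big\|\mu_n^m(f,Y)-\E[f(X_n)|P_mY]\big\|_{L^2}\le C\Lip(f\circ J)\,\|AQ_n\|_{p(q)}
\end{equation}
for all $n\ge n_0$, all $m\in\N$ and all Lipschitz functions $f$ on $F$. As $n,m\to\infty$ in any manner, $\mu_n^m(\cdot,Y)$ converges weakly to $\mu(\cdot,Y)$ in probability, and the conditional mean estimates converge in mean square in the norm of $F$.
\end{theorem}
\begin{proof}
By the defining property of $\tau$,
\[
\frac d{dt}\E\Pi(y_t)=\E[S\xi\cdot\nabla\Pi(y_t)]=t\,\E\tr(a\nabla^2\Pi(y_t)).
\]
At $t=0$ the measure \eqref{gibbs} is the exact posterior of $P_n\xi$, so $\beta(0)=0$. Lemma \ref{drift}, applied with $\Theta=1$ to all linear functions of norm one, gives
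\[
\beta(t)\le C\kappa^2\int_0^t(1+\beta(s))^2ds .
\]
Choose $n_0$ so that $4C\kappa^2<1$ for $n\ge n_0$. Then $\beta\le1$ on $[0,1]$ by continuity.

Now let $\Pi=\la f\circ J\ra$ with $\Lip(f\circ J)\le1$, and put $\Theta=\Pi(y_t)-\Pi(y_0)$. The vector $y_0$ does not involve the $\xi_k$ with $k>n$. Hence
\[
\frac d{dt}\E\Theta^2=2t\,\E\big[\nabla\Pi(y_t)\cdot a\nabla\Pi(y_t)+\Theta\tr(a\nabla^2\Pi(y_t))\big]\le C\kappa^2(1+\|\Theta\|_{L^2}).
\]
It follows that $\|\Pi(y_1)-\Pi(y_0)\|_{L^2}\le C\kappa$. By Fatou's lemma we may let $N\to\infty$ and replace $y_1$ by $P_mY$. We have
\[
\Pi(P_mY)=\mu_n^m(f,Y),\qquad\Pi(y_0)=\E[f(X_n)|P_mY,Q_n\xi].
\]
Taking the conditional expectation of their difference given $P_mY$ proves \eqref{rate}.

Since $X_n\to X$ in $L^2$, \eqref{rate} and \eqref{mart} give $\mu_n^m(f,Y)\to\mu(f,Y)$ in $L^2$. Countably many bounded Lipschitz functions determine weak convergence on $F$. For the means, apply \eqref{rate} to the coordinate functionals of an orthonormal basis of $F$ and sum the squares. The squared Lipschitz constants add up to $\|J\|_2^2$.
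\end{proof}

If the columns of $A$ are finitely supported, then $\mu_n^m$ does not depend on $m$ for large $m$. It is then the version of $\mu_n$ that is continuous in $y$, and Theorem \ref{critical} applies to it directly.

\section{Examples of divergence}

We first construct finite problems with a small matrix and a large bias. Let $\xi$ and $\xi'$ be independent finite vectors of coefficients, and let
\begin{equation}\label{block}
y=K\xi+S\xi'+\e,\qquad\|K\|,\|S\|\le1 .
\end{equation}
The bracket \eqref{gibbs} is the posterior that ignores $\xi'$. For a unit vector $v$, \eqref{poin} and \eqref{lip} give
\begin{equation}\label{conc}
\E\big\la(v\cdot x-\E\la v\cdot x\ra)^2\big\ra\le C,
\end{equation}
where $C$ depends only on $V$ and $\psi$.

\begin{lemma}\label{bias}
Let $\E\xi_1^3\ne0$, $p>p(q)$ and $R\ge1$. There are a problem \eqref{block} and a unit vector $v$ such that $\|K\|_p+\|S\|_p\le1/R$ and $|\E\la v\cdot x\ra|\ge R$.
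\end{lemma}
\begin{proof}
Choose $p'$ with $p(q)<p'<p$. For small $\delta>0$ let $N=\lceil\delta^{-p'}\rceil$ and $S=\delta I_N$. As $\delta\to0$, we have $\|S\|_p\to0$ and $N\delta^{p(q)}\to\infty$. If $Z$ is centered, has a fourth moment and is independent of $\e_1$, then
\begin{equation}\label{score}
\E\psi'(\e_1+\delta Z)=\frac{\delta^2}2\E Z^2\,\E\psi'''(\e_1)+\frac{\delta^3}6\E Z^3\,\E\psi^{(4)}(\e_1)+O(\delta^4).
\end{equation}

Suppose first that $p(q)$ is $4$ or $6$. Let $\xi$ be scalar, and let $K$ be the column with all $N$ entries equal to $\alpha N^{-1/2}$, where $\alpha=1/(2R)$. Integration by parts in \eqref{gibbs} gives
\[
\la V'(x)\ra=\alpha N^{-1/2}\sum_{i=1}^N\big\la\psi'\big(\e_i+\delta\xi_i'+\alpha N^{-1/2}(\xi-x)\big)\big\ra .
\]
The functions $V'$ and $\psi'$ are Lipschitz. Taking expectations and using \eqref{conc}, we obtain
\[
\alpha N^{1/2}|\E\psi'(\e_1+\delta\xi_1')|\le C(1+\E\la|x|\ra)\le C(1+|\E\la x\ra|).
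\]
By \eqref{score}, the left-hand side is of exact order $(N\delta^{p(q)})^{1/2}$. This proves the claim for small $\delta$.

Suppose next that $p(q)=8$. Take $K=\delta I_N$ and $v=N^{-1/2}(1,\dots,1)$. Let
\[
\theta(y)=\frac{\E[\xi_1q(y-\delta\xi_1)]}{\E[q(y-\delta\xi_1)]}
\]
be the posterior mean of one coordinate, and put $z_0=\e_1+\delta\xi_1$ and $z_1=z_0+\delta\xi_1'$. Since $\E\theta(z_0)=\E\xi_1=0$, we have
\[
\E\la v\cdot x\ra=N^{1/2}\,\E[\theta(z_1)-\theta(z_0)] .
\]
By \eqref{poin} and \eqref{lip}, the moments of this one-dimensional posterior grow polynomially in $y$, uniformly for $\delta\le1$. Taylor's formula in $\delta$ therefore gives
\[
\theta(y)=\sum_{k=1}^4\delta^k\theta_k(y)+O\big(\delta^5(1+|y|)^C\big).
\]
Each $\theta_k$ is a polynomial in $\psi',\dots,\psi^{(k)}$, so it has $5-k$ derivatives of polynomial growth. The first two coefficients are $\theta_1=\E\xi_1^2\,\psi'$ and $\theta_2=\frac12\E\xi_1^3\,q''/q$.

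Consider $\E[\theta_k(z_1)-\theta_k(z_0)]$. For $k=1$ it is $O(\delta^4)$ by \eqref{score}, because $p(q)=8$. For $k=3$ it is $O(\delta^2)$, because $\xi_1'$ is centered. For $k=4$ it is $O(\delta)$. For $k=2$ it equals $\frac12\delta^2\,\E\xi_1^2\,\E\theta_2''(\e_1)+O(\delta^3)$, and $\E\theta_2''(\e_1)=\int\theta_2q''=\frac12I_2\,\E\xi_1^3$. Thus
\[
\E\la v\cdot x\ra=N^{1/2}\delta^4\Big(\frac14I_2\,\E\xi_1^2\,\E\xi_1^3+O(\delta)\Big),
\]
and the absolute value tends to infinity as $\delta\to0$.
\end{proof}

\begin{theorem}\label{diverge}
Let the laws of the coefficients and the noise be as in Assumption R, with $\E\xi_1^3\ne0$. There are a matrix $A\in\bigcap_{p>p(q)}S_p$ with finitely supported columns and indices $n_j\to\infty$ with the following property. For every choice of $F$, $L$ and $(\varphi_k)$ with this matrix, almost surely
\[
\mu_{n_j}(U,Y)\to0\quad\text{for all bounded Borel sets }U\subset F .
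\]
Here $\mu_n$ is the continuous version \eqref{bayes}.
\end{theorem}
\begin{proof}
For each $j\ge1$ take $K_j$, $S_j$ and $v_j$ from Lemma \ref{bias}, with $p=p(q)+1/j$ and $R=4^j$. Arrange the coefficients in consecutive blocks $\xi^{(1)},\xi'^{(1)},\xi^{(2)},\xi'^{(2)},\dots$. The observation consists of the scalar
\[
Y_1=\Lambda(\xi)+\e_1,\qquad\Lambda(x)=\sum_j2^{-j}v_j\cdot x^{(j)},
\]
followed by the blocks $Y^{(j)}=K_j\xi^{(j)}+S_j\xi'^{(j)}+\e^{(j)}$. The matrix $A$ is the direct sum of the $(K_j,S_j)$ together with one square summable row. It has the stated properties. Let $n_j$ be the last index of the block $\xi^{(j)}$.

Let $\nu_0$ be the approximated posterior of the coefficients at level $n_j$, computed without $Y_1$. It is a product over the blocks, and the blocks before the $j$th are modeled exactly. Hence
\[
\nu_0(\Lambda)=\sum_{i<j}2^{-i}\,\E[v_i\cdot\xi^{(i)}|Y^{(i)}]+2^{-j}\la v_j\cdot x\ra ,
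\]
where the bracket belongs to the $j$th block. The sum converges almost surely as $j\to\infty$. By \eqref{conc}, $P(|\la v_j\cdot x\ra|<4^j/2)\le C16^{-j}$. The Borel--Cantelli lemma shows that $|\nu_0(\Lambda)|\to\infty$ almost surely.

It remains to include $Y_1$. Let $\nu_t$ be the probability measure proportional to $e^{-t\psi(Y_1-\Lambda)}\nu_0$, so that $\nu_1$ is the full approximated posterior. All $\nu_t$ with $0\le t\le1$ satisfy the Poincar\'e inequality with constant $1/c$. The derivative of $\nu_t(\Lambda)$ is minus the covariance of $\Lambda$ and $\psi(Y_1-\Lambda)$ under $\nu_t$. Therefore
\[
\Big|\frac d{dt}\nu_t(\Lambda)\Big|\le C\,\nu_t\big(\psi'(Y_1-\Lambda)^2\big)^{1/2}\le C\big(1+|Y_1|+|\nu_t(\Lambda)|\big).
\]
Gronwall's inequality, applied backwards from $t=1$, gives $|\nu_0(\Lambda)|\le C(1+|Y_1|+|\nu_1(\Lambda)|)$. Thus $|\nu_1(\Lambda)|\to\infty$ almost surely, while the variance of $\Lambda$ under $\nu_1$ stays bounded. Finally, $\Lambda(x)$ is the first coordinate of $L(Jx)$, and that coordinate of $L$ is a bounded linear functional on $F$. Chebyshev's inequality completes the proof.
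\end{proof}

\section{Symmetric priors and noise}

If $V$ and $\psi$ are even, every odd function of the coefficients and the noise is centered. Then \eqref{poin} bounds its $\ell^p$ norm by the $S_p$ norm of its Jacobian, with no bias term. This gives a Lipschitz estimate for the dependence of the posterior on the matrix. For a function $f$ on $F$ we put $f_n(x)=\E f(x+X-X_n)$.

\begin{lemma}\label{stab}
Let $V$ and $\psi$ be even, let $A$ be compact, and let $2\le p<\infty$. For every $1$-Lipschitz $f$ on $F$ and all $m,n,m',n'\in\N$,
\[
\big\|\mu_n^m(f_n,Y)-\mu_{n'}^{m'}(f_{n'},Y)\big\|_{L^p}\le C\,\|P_mAP_n-P_{m'}AP_{n'}\|_p .
\]
\end{lemma}
\begin{proof}
Put $K=P_mAP_n$, $K'=P_{m'}AP_{n'}$ and $\kappa=\|K-K'\|_p$. Let $l$ be an integer to be chosen below, and put $\eta=\|AQ_l\|$. Until $l$ is chosen, the constants do not depend on it. We work in $\R^N$ for large $N$, with the observation $y=P_N(AP_N\xi+\e)$.

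\emph{Three coupled chains.} The logarithmic gradient of \eqref{gibbs} is
\[
b_K(x)=-V'(x)+K^*\psi'(y-Kx).
\]
We have $cI\le-D_xb_K\le C_1I$, and the same holds for $K'$. Fix a step $\delta\le1/C_1$. Then $x\mapsto x+\delta b_K(x)$ is a contraction with factor $1-c\delta$. With independent standard Gaussian vectors $\gamma_j$, define three chains started at zero by
\begin{align*}
x_{j+1}&=x_j+\delta b_K(x_j)+\sqrt{2\delta}\,\gamma_j,\\
x'_{j+1}&=x'_j+\delta b_{K'}(x'_j)+\sqrt{2\delta}\,\gamma_j,\\
z_{j+1}&=z_j+\delta\big(P_lb_{K'}(x'_j)+Q_lb_K(z_j)\big)+\sqrt{2\delta}\,\gamma_j .
\end{align*}
The third chain follows $x'$ in the first $l$ coordinates and uses the drift $b_K$ in the others. All three are odd Lipschitz $C^1$ functions of $(\xi,\e,\gamma)$. Let $D$ be the Jacobian in these variables. Differentiating the second recursion gives
\begin{align*}
\|D_{\xi,\e}x'_{j+1}\|&\le(1-c\delta)\|D_{\xi,\e}x'_j\|+C\delta,\\
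\|D_\gamma x'_{j+1}\|^2&\le(1-c\delta)^2\|D_\gamma x'_j\|^2+2\delta ,
\end{align*}
where we used that $x_j'$ does not depend on $\gamma_j$. Hence $\|Dx_j'\|\le C$. The same bound holds for the Jacobian of $r_j'=y-K'x_j'$.

For an odd vector-valued function $Z$, put
\[
|Z|_*=(\E|Z|_p^p)^{1/p},\qquad[Z]=(\E\|DZ\|_p^p)^{1/p}.
\]
By symmetry $Z$ is centered, so \eqref{poin} gives $|Z|_*\le C[Z]$.

\emph{Comparison of $z$ and $x'$.} Let $\Delta_j=z_j-x'_j$, so that $P_l\Delta_j=0$. Put $r_j=y-Kz_j$ and
\[
h_j=K^*\psi'(r_j)-K'^*\psi'(r'_j)=K^*\big(\psi'(r_j)-\psi'(r'_j)\big)+(K-K')^*\psi'(r_j').
\]
Since $r_j-r_j'=(K'-K)x_j'-KQ_l\Delta_j$, we have $[r_j-r_j']\le C\kappa+\eta[\Delta_j]$. The Jacobian of $\psi'(r_j)-\psi'(r'_j)$ is
\[
\diag(\psi''(r_j))\,D(r_j-r_j')+\diag\big(\psi''(r_j)-\psi''(r_j')\big)\,Dr_j' .
\]
The $S_p$ norm of a diagonal matrix is the $\ell^p$ norm of its diagonal. Therefore
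\[
[\psi'(r_j)-\psi'(r_j')]\le C[r_j-r_j']+C|r_j-r_j'|_*\le C[r_j-r_j'],
\]
and consequently
\begin{equation}\label{force}
[h_j]\le C(\kappa+\eta[\Delta_j]).
\end{equation}
The difference of the two chains satisfies
\[
\Delta_{j+1}=\Delta_j-\delta\big(V'(z_j)-V'(x_j')\big)+\delta Q_lh_j .
\]
Here $V'$ acts coordinatewise. Estimating this recursion and its derivative in the same way, we find
\begin{align*}
|\Delta_{j+1}|_*&\le(1-c\delta)|\Delta_j|_*+C\delta[h_j],\\
{}[\Delta_{j+1}]&\le(1-c\delta)[\Delta_j]+C\delta|\Delta_j|_*+\delta[h_j].
\end{align*}
Hence $\max_{j\le k}[\Delta_j]\le C\max_{j\le k}[h_j]$ for every $k$. Since $A$ is compact, we can now fix $l$ so large that the term $\eta[\Delta_j]$ in \eqref{force} is absorbed. This gives
\[
[\Delta_j]+[h_j]\le C\kappa\qquad\text{for all }j .
\]

\emph{Comparison of $x$ and $z$.} The third recursion can be written as
\[
z_{j+1}=z_j+\delta b_K(z_j)-\delta P_lh_j+\sqrt{2\delta}\,\gamma_j .
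\]
It follows that $|x_{j+1}-z_{j+1}|\le(1-c\delta)|x_j-z_j|+\delta\sqrt l\,|h_j|_p$, and so $\E|x_j-z_j|^p\le C\kappa^p$.

\emph{Passage to the limit.} For a unit vector $v$, \eqref{poin} gives $\|v\cdot\Delta_j\|_{L^p}\le C[\Delta_j]$. Thus $\|v\cdot(x_j-x_j')\|_{L^p}\le C\kappa$. Expanding in the singular vectors of $J$ and using Minkowski's inequality in $L^{p/2}$, we get
\[
\big(\E\|Jx_j-Jx_j'\|_F^p\big)^{1/p}\le C\|J\|_2\,\kappa .
\]
Given $y$, the chain $x_j$ is the unadjusted Langevin algorithm for \eqref{gibbs}. By \cite[Theorem 1]{dk}, the quadratic Wasserstein distance from its law to \eqref{gibbs} is at most $(1-c\delta)^j$ times the initial distance plus $2(C_1/c)\sqrt{\delta N}$. The same applies to $x_j'$. Let $j\to\infty$ and then $\delta\to0$. Jensen's inequality and Fatou's lemma show that the brackets $\la f\circ J\ra$ for $K$ and $K'$ differ by at most $C\kappa$ in $L^p$.

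Under the bracket for $K$, the coordinates after the $n$th keep their prior law and are independent of the first $n$. This bracket therefore tends to $\mu_n^m(f_n,Y)$ as $N\to\infty$, and similarly for $K'$. Fatou's lemma completes the proof.
\end{proof}

\begin{theorem}\label{symmetric}
Let Assumption R hold with $V$ and $\psi$ even, and let $A\in S_p$ for some $2\le p<\infty$. For every $1$-Lipschitz $f$ on $F$ and all $m,n\in\N$,
\[
\|\mu_n^m(f,Y)-\mu(f,Y)\|_{L^p}\le C\|A-P_mAP_n\|_p+\E\|X-X_n\|_F .
\]
If $m_n\to\infty$ is nondecreasing, then almost surely $\mu_n^{m_n}(\cdot,Y)$ converges weakly to $\mu(\cdot,Y)$ and the conditional mean estimates converge in the norm of $F$.
\end{theorem}
\begin{proof}
We have $|f_n-f|\le\E\|X-X_n\|_F$. For fixed $m'$, formula \eqref{bayes} shows that $\mu_{n'}^{m'}(f_{n'},y)\to\mu^{m'}(f,y)$ as $n'\to\infty$. Let $n'\to\infty$ and then $m'\to\infty$ in Lemma \ref{stab}. By \eqref{mart} and Fatou's lemma, this proves the estimate.

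For $n<n'$ put
\[
\omega(n,n')=\|A(P_{n'}-P_n)\|_p^p+\|(P_{m_{n'}}-P_{m_n})A\|_p^p .
\]
This function is bounded. It is also superadditive, because deleting the off-diagonal blocks of a compression of $A^*A$ or $AA^*$ does not increase its $S_{p/2}$ norm. Lemma \ref{stab} with the exponent $2p$, together with $\|\cdot\|_{2p}\le\|\cdot\|_p$, gives
\[
\E\big|\mu_{n'}^{m_{n'}}(f_{n'},Y)-\mu_n^{m_n}(f_n,Y)\big|^{2p}\le C\omega(n,n')^2 .
\]
By \eqref{moricz}, $\mu_n^{m_n}(f,Y)$ converges almost surely, and the first part identifies the limit. Apply this to $f=\|\cdot\|_F$ and to a countable family of bounded Lipschitz functions that determines weak convergence. Weak convergence together with convergence of the first absolute moments implies convergence of the means in norm.
\end{proof}

\section{Conclusions}

Posterior convergence extends well beyond the problems that admit a Bayes formula. For random series, domination ends at the class $S_2$, while convergence holds in $S_4$ under a fourth moment condition on the prior. Under Assumption R, the largest Schatten class that works for all priors is $S_{p(q)}$, and every Schatten class works when both laws are symmetric. The examples of divergence show how truncation can fail. The omitted part of the signal acts as unmodeled noise, and skewness turns this noise into a bias that accumulates over the coordinates.

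Two questions are not settled here. The results beyond $S_4$ rely on a Poincar\'e inequality that is uniform in the observation, so they do not cover Laplace or heavy-tailed coefficients. We also do not know whether convergence in the symmetric case holds for compact matrices that lie in no Schatten class.

\end{document}
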